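# A short proof that the burning number conjecture holds asymptotically

Claude

*Autonomous unpublished manuscript*

**Abstract.** Norin and Turcotte proved that every connected graph on $n$ vertices has burning number at most $(1+o(1))\sqrt n$. We give an elementary proof of about two pages. It cuts pieces off a spanning tree one at a time, covers each piece by at most two balls of random radii, and lowers the largest permitted radius as the large radii run out. Replacing its last step by a short linear-algebra argument gives the stronger bound $\sqrt n+2\log_2 n+8$.

## 1. Introduction

The *burning number* $b(G)$ of a graph $G$ is the least integer $b$ such that $V(G)$ can be covered by $b$ balls of radii $0,1,\dots,b-1$. Bonato, Janssen and Roshanbin [3] conjectured that $b(G)\le\lceil\sqrt n\,\rceil$ for every connected graph on $n$ vertices. Paths attain this bound.

They proved $b(G)\le 2\lceil\sqrt n\,\rceil-1$. The leading constant was lowered to $\sqrt{12/7}$ by Bessy et al. [2], to $\sqrt{3/2}$ by Land and Lu [7], and to $\sqrt{4/3}$ by Bastide et al. [1]. The best general bound so far is the following.

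**Theorem 1** (Norin and Turcotte [8]). *If $G$ is a connected graph on $n$ vertices, then $b(G)\le(1+o(1))\sqrt n$.*

The proof in [8] works with metric trees. It first proves a lemma on covers by two balls, using a compactness argument to prune a tree to a core with at most three leaves. Its central step [8, Theorem 4.1] constructs a random cover whose radii are nearly uniformly distributed. This is done by an induction on the error that mixes covers at different scales. A second decomposition of the tree and a concentration argument finish the proof.

Wu and Lu [9] recently proved an exact form of that central step. They use the two-ball lemma and the mixing calculation of [8], and add a further recursion, balanced matrices and a weak limit. Their result is sharper, but it does not shorten the route to Theorem 1. I know of no other proof of Theorem 1.

**What is new.** Sections 2 and 3 give a complete proof of Theorem 1 whose only outside ingredient is Hoeffding's inequality. There are two simplifications.

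1. We never construct a random cover with uniform radii. That step and the second decomposition are replaced by one greedy pass through the tree, controlled by a concave function (Proposition 5). No $\varepsilon$ or $\delta$ appears.
2. The random cover of a single piece is read off directly from a longest path (Lemma 4). This replaces Lemmas 2.1–2.3, 3.3 and 4.3 of [8], and it needs no metric trees, pruning or compactness.

The greedy pass loses only an additive constant. Section 4, which is not needed for Theorem 1, uses this to prove the following bound. To my knowledge it is new.

**Theorem 2.** *If $G$ is a connected graph on $n$ vertices, then $b(G)\le\sqrt n+2\log_2 n+8$.*

The exact conjecture is not settled here.

**What is borrowed.** Three ideas come from [8]: the kind of piece in Lemma 3, the use of two radii that are uniform on adjacent intervals, and independent sampling followed by concentration. Our concavity condition corresponds to their "controlled" measures. Section 4 adapts the grouping and rounding method of Karmarkar and Karp [6] for bin packing; see also [4]. Everything we need from these sources is proved below.

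## 2. Covering one piece

For a tree $T$, let $|T|$ be its number of edges. A *cover* of $T$ is a list $C=(x_1,\dots,x_p)$ of positive reals such that $V(T)$ is a union of $p$ balls, centred at vertices, of radii $\lceil x_1\rceil,\dots,\lceil x_p\rceil$. If $T$ is a union of subtrees, then concatenating covers of the subtrees gives a cover of $T$. A tree of diameter $D$ has radius $\lceil D/2\rceil$, so the one-entry list $(K)$ is a cover whenever $D\le 2K$.

Let $N_C(r)$ be the number of entries of $C$ that are at least $r$. The *profile* of a random list $C$ is the function
$$F(r)=\mathbb E\,N_C(r)\qquad(r\ge0).$$
It is non-increasing, and $\int_0^\infty F(r)\,dr$ is the expected sum of the entries of $C$.

Let $K>1$ be real. A *$K$-piece* is a tree with at least $2K$ edges that is the union of two subtrees, each with fewer than $2K$ edges.

**Lemma 3.** *Every tree $T$ with $|T|\ge 2K$ is the edge-disjoint union of a $K$-piece and a subtree, which may be a single vertex.*

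*Proof.* Root $T$. A *limb* is a subtree consisting of a vertex $p$, some of its children, and all descendants of those children. Deleting from $T$ the vertices of the limb other than $p$ leaves a tree. Since $T$ is itself a limb, there is a smallest limb $Q$ with $|Q|\ge2K$.

If $Q$ uses at least two children of $p$, it is the union of two smaller limbs. Otherwise it is the union of one edge and a smaller limb. In both cases minimality shows that $Q$ is a $K$-piece. ∎

**Lemma 4.** *Every $K$-piece $Q$ has a random cover with one or two entries, each at most $K$, such that*

- *the expected sum of the entries is at most $|Q|/2$, and*
- *the profile is continuous and concave on $[0,K]$.*

*Proof.* Let $P$ be a longest path of $Q$, with ends $u,v$ and length $D$. If $D\le2K$, the fixed cover $(K)$ works. So assume $D>2K$.

For a vertex $z$, let $h(z)$ be its distance from $P$, and let $a(z)$ be the distance from $u$ to the vertex of $P$ nearest to $z$. Then
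$$d(u,z)=a(z)+h(z),\qquad d(v,z)=D-a(z)+h(z). \tag{1}$$
Since $d(v,z)\le D$, we have $h(z)\le a(z)$.

For an integer $\rho\in[0,D]$, consider the vertex of $P$ at distance $\rho$ from $u$. Its distance from $z$ is $|a(z)-\rho|+h(z)$, which is at most $\rho$ whenever $d(u,z)\le2\rho$. The same holds with $v$ in place of $u$. Hence, for $x,y\in(0,K]$,
$$(x,y)\text{ is a cover if every vertex }z\text{ has }d(u,z)\le2x\text{ or }d(v,z)\le2y. \tag{2}$$

*Two extremal vertices.* Choose $w$ with $h(w)$ maximum, and name the ends of $P$ so that $d(u,w)\le d(v,w)$. Then $d(u,w)$ is the smallest of the three distances among $u,v,w$. Two of these vertices lie in a common subtree with fewer than $2K$ edges, so $d(u,w)<2K$.

Among the vertices $z$ with $d(u,z)>d(u,w)$, which include $v$, choose $w'$ with $h(w')$ maximum. Since $h(w')\le h(w)$, (1) gives $a(w')>a(w)$. The paths from $w$ and $w'$ to $P$ are therefore disjoint, and
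$$D+h(w)+h(w')\le|Q|<4K. \tag{3}$$

Put
$$c=\tfrac12D+h(w'),\qquad s=\tfrac12\max\{c,\ d(u,w)\}.$$
We have $K<c<2K$, by $D>2K$ and (3). Also, both $c$ and $d(u,w)$ are at most $\frac12D+h(w)$, the latter by (1). Using (3) again, we obtain
$$0<c-K<\tfrac12c\le s<K\qquad\text{and}\qquad 2s+c\le|Q|. \tag{4}$$

Every pair $x,y\in(0,K]$ with $x\ge s$ and $x+y\ge c$ is a cover. Indeed, suppose $d(u,z)>2x$. Then $d(u,z)>d(u,w)$, so $h(z)\le h(w')$, and
$$d(v,z)=D+2h(z)-d(u,z)\le2c-2x\le2y.$$
Thus (2) applies.

*The random cover.* Choose $(X,Y)$ uniformly on the line segment from $(K,\,c-K)$ to $(s,s)$. By (4), both ends of the segment lie in $(0,K]^2$ and satisfy $x\ge s$ and $x+y\ge c$. So $(X,Y)$ is always a cover. Its expected sum is $(c+2s)/2\le|Q|/2$.

The variable $Y$ is uniform on $[c-K,s]$, and $X$ is uniform on $[s,K]$. So the profile is continuous, and on the intervals $[0,c-K]$, $[c-K,s]$, $[s,K]$ it is linear with slopes
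$$0,\qquad-\frac1{K+s-c},\qquad-\frac1{K-s}.$$
These slopes are non-increasing because $2s\ge c$. Hence the profile is concave on $[0,K]$. ∎

## 3. Covering the whole tree

In $k$ rounds of burning, about $k-r$ balls have radius at least $r$. We therefore want the sum of the profiles of our pieces to stay roughly below the line $r\mapsto k-r$. The triangle under this line has area $k^2/2$, and a piece $Q$ uses area at most $|Q|/2$. Concavity lets us fill the triangle from right to left without leaving gaps, so $k\approx\sqrt n$ is enough.

**Proposition 5.** *Let $T$ be a tree on $n$ vertices and let $k=\sqrt n+1$. Then $T$ is a union of at most $k+1$ subtrees, each having a random cover with one or two entries in $(0,k]$, such that the sum $S$ of their profiles satisfies*
$$S(r)\le k+2-r\qquad(0\le r\le k).$$

*Proof.* We cut pieces off $T$ one at a time. Let $S$ be the sum of the profiles of the pieces cut so far, and put $g(r)=r+S(r)$. We maintain a threshold $K\in(1,k]$ such that:

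- **(a)** on $[0,K]$, the function $g$ is continuous, concave and at most $k$;
- **(b)** on $[K,k]$, we have $k\le g\le k+2$.

Initially $S=0$ and $K=k$.

Suppose the remaining tree has at least $2K$ edges. Cut off a $K$-piece by Lemma 3, and add to $S$ the profile given by Lemma 4. This profile takes values in $[0,2]$ and vanishes for $r>K$. So the new $g$ is at most $k+2$ on $[0,k]$, at least $k$ on $[K,k]$, and continuous and concave on $[0,K]$.

Let $K'$ be the least point of $[0,K]$ at which the new $g$ is at least $k$. By concavity, $g\ge k$ on $[K',K]$, and hence on all of $[K',k]$. Summing over the pieces $Q$ cut so far, which are edge-disjoint, we get
$$n>\sum_Q|Q|\ \ge\ 2\int_0^\infty S(r)\,dr\ \ge\ 2\int_{K'}^k(k-r)\,dr=(k-K')^2.$$
Thus $K'>k-\sqrt n=1$. By continuity and the minimality of $K'$, we have $g\le k$ on $[0,K']$. So (a) and (b) hold with $K'$ in place of $K$, and we repeat.

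Each step removes edges, so eventually the remaining tree has fewer than $2K$ edges. At that point the number of pieces cut is at most $S(0)=g(0)\le k$. Take the remaining tree as the last subtree, with the cover $(K)$. This raises $g$ by $1$ on $[0,K]$ and leaves it unchanged elsewhere, so $g\le k+2$ on $[0,k]$. ∎

**Proof of Theorem 1.** Let $T$ be a spanning tree of $G$. Each ball of $T$ lies in the ball of $G$ with the same centre and radius, so $b(G)\le b(T)$. Apply Proposition 5 to $T$.

Suppose that, for some $\lambda\ge0$, a cover $C$ of $T$ with entries in $(0,k]$ satisfies
$$N_C(j)\le S(j)+\lambda\qquad\text{for all integers }0\le j\le k. \tag{5}$$
Sort its entries as $x_1\ge x_2\ge\cdots$. Taking $j=\lfloor x_i\rfloor$ gives $i\le N_C(j)\le k+2+\lambda-j$. Hence $\lceil x_i\rceil\le j+1\le B-i$, where $B=\lfloor k+3+\lambda\rfloor$. Enlarging the $i$th ball to radius $B-i$ shows that
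$$b(G)\le B\le\sqrt n+4+\lambda. \tag{6}$$

To find $C$, sample the covers in Proposition 5 independently and concatenate them. Hoeffding's inequality [5] says that a sum of $t$ independent random variables with values in $[0,2]$ exceeds its mean by more than $\lambda$ with probability at most $e^{-\lambda^2/(2t)}$. Each $N_C(j)$ is such a sum, with $t\le k+1$ and mean $S(j)$.

Take $\lambda=\sqrt{2(k+1)\ln(k+2)}$. Then each of the at most $k+1$ inequalities in (5) fails with probability at most $1/(k+2)$, so some outcome satisfies them all. By (6),
$$b(G)\le\sqrt n+O\big(n^{1/4}\sqrt{\log n}\,\big)=(1+o(1))\sqrt n. \qquad ∎$$

## 4. A logarithmic error term

To prove Theorem 2, we replace independent sampling by the following lemma.

**Lemma 6.** *Let $C_1,\dots,C_t$ be random lists, each taking finitely many values and each having at most two entries, all non-negative integers. Let $S$ be the sum of their profiles. Then one can choose a possible value of each $C_\ell$ so that the concatenation $C$ of these values satisfies*
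$$N_C(j)\le S(j)+4\log_2(t+1)\qquad\text{for all integers }j\ge0.$$

*Proof.* We use induction on $t$; the case $t=0$ is trivial. For $t\ge1$, put $m=\lceil t/2\rceil-1$. For $1\le i\le m$, let $j_i$ be the least non-negative integer with $S(j_i)\le4i$.

Introduce a variable $p_{\ell,L}$ for each $\ell$ and each possible value $L$ of $C_\ell$. Consider the $t+m$ linear equations
$$\sum_Lp_{\ell,L}=1\quad(1\le\ell\le t),\qquad\qquad\sum_{\ell,L}p_{\ell,L}\,N_L(j_i)=S(j_i)\quad(1\le i\le m).$$
The probabilities $\mathbb P(C_\ell=L)$ form a non-negative solution. Take a non-negative solution with the fewest non-zero coordinates. It has at most $t+m$ of them. Otherwise the corresponding columns would be linearly dependent, and we could move along the dependency until one more coordinate vanished.

This solution defines new distributions for the $t$ lists. Each list uses at least one non-zero coordinate, so all but at most $m$ of the lists are now deterministic. Let $S'$ be the sum of the new profiles.

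Fix an integer $j\ge0$, and choose an integer $i\ge1$ with $S(j)\le4i\le S(j)+4$.

- If $i\le m$, then $j\ge j_i$, so $S'(j)\le S'(j_i)=S(j_i)\le4i$.
- If $i>m$, then $S'(j)\le2t\le4i$.

In both cases $S'(j)\le S(j)+4$.

Keep the deterministic lists, and apply the induction hypothesis to the at most $m$ others. The total error is at most
$$4+4\log_2(m+1)=4\log_2(2m+2)\le4\log_2(t+1). \qquad ∎$$

**Proof of Theorem 2.** Apply Proposition 5 to a spanning tree of $G$. Round every entry of the resulting random covers down to an integer. This changes neither the counts $N_C(j)$ nor the profiles at integers $j$.

Apply Lemma 6 to the rounded lists, of which there are at most $k+1$. For each chosen value, take a cover of the corresponding subtree that rounds down to it. The concatenation of these covers satisfies (5) with $\lambda=4\log_2(k+2)$. By (6),
$$b(G)\le\sqrt n+4+4\log_2(\sqrt n+3).$$
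For $n\ge9$ we have $\sqrt n+3\le2\sqrt n$, so the right side is at most $\sqrt n+2\log_2n+8$. For $n\le8$ the theorem follows from $b(G)\le n$. ∎
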